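\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bF}{\mathbb F}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\del}{\backslash}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\AG}{AG}

\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\begin{document}

\title[The smallest $I_{k+1}$-free and triangle-free matroids]{The smallest triangle-free matroids with no large independent flat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}
\keywords{matroids, independent flats, cocircuits}

\begin{abstract}
For all $r \geq k \geq 2$, we find the minimum size of a simple triangle-free matroid of rank $r$ with no $(k+1)$-element independent flat, and we list all matroids of that size. No representability is assumed. The case of even $k$ proves a conjecture of Nelson and Norin.
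\end{abstract}

\maketitle

\section{Introduction}

In this paper we find how few elements a simple triangle-free matroid of given rank can have when its independent flats have bounded size.

A matroid is \emph{triangle-free} if it has no three-element circuit, and \emph{$I_s$-free} if it has no $s$-element independent flat. When triangles are allowed, the problem was solved by Nelson and Norin. Let $M_{r,k}$ be the direct sum of $k$ binary projective geometries whose ranks are as equal as possible and have sum $r$.

\begin{theorem}[{\cite[Theorem 1.1]{nnorin}}]\label{nn}
Let $r,k \geq 1$. Every simple $I_{k+1}$-free matroid $M$ of rank $r$ satisfies $|M| \geq |M_{r,k}|$. For $r \geq 2k$, equality holds only when $M \cong M_{r,k}$.
\end{theorem}

This bound has order $2^{r/k}$ for fixed $k$. Nelson and Norin predicted that, for even $k$, forbidding triangles doubles the exponent.

\begin{conjecture}[{\cite[Conjecture 1.3]{nnorin}}]\label{conj}
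Let $t \geq 1$ divide $r$. Every simple, triangle-free, $I_{2t+1}$-free matroid $M$ of rank $r$ satisfies $|M| \geq t2^{r/t-1}$.
\end{conjecture}

They also suggested that the direct sum of $t$ binary affine geometries of rank $r/t$ is the only tight example, and they proved both statements for $t=1$. Nelson and Nomoto settled the case $t=2$ for binary matroids.

\begin{theorem}[\cite{i5}]\label{i5thm}
Every simple, triangle-free, $I_5$-free binary matroid $M$ of rank $r$ satisfies $|M| \geq 2^{\floor{r/2}-1}+2^{\ceil{r/2}-1}$. For $r \geq 6$, equality holds only for the direct sum of binary affine geometries of ranks $\floor{r/2}$ and $\ceil{r/2}$.
\end{theorem}

To our knowledge, the conjecture has remained open for binary matroids when $t \geq 3$, and for general matroids when $t \geq 2$. We prove it in full. We also remove the divisibility condition, and treat excluded flats of either parity.

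Let $r \geq k \geq 2$ and $t = \floor{k/2}$. For even $k$, let $A_{r,k}$ be the direct sum of $t$ binary affine geometries whose ranks are as equal as possible and have sum $r$. For odd $k$, let $A_{r,k}$ be $A_{r-1,k-1}$ together with a coloop. If $r-k = qt+b$ with $0 \leq b < t$, then
\[
|A_{r,k}| = (t+b)2^{q+1} + (k-2t).
\]
A \emph{series extension} of a matroid is obtained by adding one new element in series with an existing element. Our main result is the following.

\begin{theorem}\label{main}
Let $r \geq k \geq 2$ and $t=\floor{k/2}$, and let $M$ be a simple, triangle-free, $I_{k+1}$-free matroid of rank $r$. Then $|M| \geq |A_{r,k}|$. Moreover,
\begin{enumerate}[(i)]
\item when $r \geq k+t$, equality holds if and only if either $M \cong A_{r,k}$, or $k$ is odd and $M$ is isomorphic to a series extension of $A_{r-1,k-1}$;
\item when $r < k+t$, equality holds if and only if $M$ is a direct sum of $r-k$ circuits of size at least four and some number of coloops.
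\end{enumerate}
\end{theorem}

The bound is a consequence of a stronger statement about cocircuits, which is also tight for $A_{r,k}$.

\begin{theorem}\label{cocircuit}
Let $r > k \geq 2$ and $t = \floor{k/2}$. Every simple, triangle-free, $I_{k+1}$-free matroid of rank $r$ has a cocircuit with at least $2^{\ceil{(r-k)/t}}$ elements.
\end{theorem}

The proof has two parts. In Section~\ref{s:bound} we prove Theorem~\ref{cocircuit} by deleting a largest cocircuit and following an independent flat, together with one cocircuit for each of its elements, through the induction. When the rank goes up by one, either the flat grows or two of these cocircuits double in size. In Sections~\ref{s:i4} and~\ref{s:main} we classify the tight examples, first for $k=3$ and then in general.

Two ingredients have precedents. The observation that an independent flat which cannot be extended forces some doubling underlies the proof of Theorem~\ref{nn}. Induction on the complement of a largest cocircuit is dual to a device of Seymour; see \cite{doo}.

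\begin{remark}
For $k=3$, Theorem~\ref{main} gives $|M| \geq 2^{r-2}+1$, with two tight examples in each rank $r \geq 4$. For binary matroids, this was noted in \cite{i5} as a consequence of the structure theorem in \cite{i4}. We use neither that structure theorem nor Theorem~\ref{i5thm}.
\end{remark}

\section{Preliminaries}

Our notation follows Oxley \cite{oxley}. We write $E$ for the ground set of the matroid under discussion, and $X+e$ for $X \cup \{e\}$. A \emph{point} is a rank-one flat, so it may have several elements. We sometimes identify a flat with the restriction to it. If $F$ is a flat, $X \subseteq F$ and $a \notin F$, then the exchange property gives
\begin{equation}\label{exch}
\cl(X+a) \cap F = \cl(X).
\end{equation}

\subsection*{Claws}
As in \cite{nnorin}, a \emph{claw} is an independent flat, and an \emph{$s$-claw} is a claw of size $s$. Every subset of a claw is a claw. Let $\alpha(M)$ be the size of a largest claw of $M$. This parameter is additive over direct sums and does not increase on passing to a flat. If $M$ is simple and triangle-free and $x \in E$, then $M/x$ is simple, and $S+x$ is a claw of $M$ for every claw $S$ of $M/x$.

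The next lemma is needed only for the tight examples.

\begin{lemma}[{\cite[Lemmas 3.1 and 3.4]{nnorin}}]\label{base}
Let $M$ be a simple matroid of rank $r \geq 1$.
\begin{enumerate}[(a)]
\item If $M$ has no $2$-claw, then $|M| \geq 2^r-1$.
\item If $M$ is triangle-free and has no $3$-claw, then $|M| \geq 2^{r-1}$, with equality only if $M \cong \AG(r-1,2)$.
\end{enumerate}
\end{lemma}

\subsection*{Affine geometries}
For $m \geq 2$, write $G_m$ for $\AG(m-1,2)$. It has rank $m$ and $2^{m-1}$ elements, each of its cocircuits has $2^{m-2}$ elements, and $\alpha(G_m)=2$. It is connected when $m \geq 3$.

Let $f(r,k) = |A_{r,k}|$ and $t = \floor{k/2}$. Then $f(k,k)=k$. If $r>k$ and $j = \ceil{(r-k)/t}$, then a smallest geometry in $A_{r-1,k}$ is $G_{j+1}$, and replacing it by $G_{j+2}$ gives $A_{r,k}$. Hence
\begin{equation}\label{rec}
f(r,k) = f(r-1,k) + 2^{\ceil{(r-k)/t}}.
\end{equation}

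For $m \geq 3$, let $G_m^+$ be obtained from $G_m$ by replacing an element $e$ by a series pair $Z$. We call $Z$ \emph{the} series pair of $G_m^+$.

\begin{lemma}\label{plus}
Let $m \geq 3$.
\begin{enumerate}[(a)]
\item $G_m^+$ is simple, triangle-free and connected, and $\alpha(G_m^+)=3$. Each cocircuit other than $Z$ has $2^{m-2}$ elements.
\item Each circuit that meets $Z$ contains $Z$ and has at least five elements. A three-element set $X$ disjoint from $Z$ is a claw if and only if $X \cup Z$ is a circuit.
\item If $m \geq 4$, then the hyperplanes of $G_m^+$ that have a coloop are the sets $F+z$, where $z \in Z$ and $F$ is a hyperplane of $G_m$ avoiding $e$. The only coloop of $F+z$ is $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The circuits of $G_m^+$ arise from those of $G_m$ by replacing $e$, where it occurs, by $Z$. The cocircuits other than $Z$ arise from those of $G_m$ by replacing $e$, where it occurs, by either element of $Z$. Everything except the value of $\alpha$ can be read off from this.

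The claws containing a given $z \in Z$ correspond to the claws of $G_m^+/z \cong G_m$, so the largest have size three. A rank-$4$ flat avoiding $Z$ has at least seven elements, so is not a claw.
\end{proof}

\subsection*{Splitting}
Let $D$ be a cocircuit of a matroid $M$, let $H = E-D$, and let $B$ be a cocircuit of $M|H$. Then $M/(H-B)$ is loopless and has rank two. One of its points is $B$, and the others form a partition $\cP_B$ of $D$. We say that $B$ \emph{separates} two elements of $D$ if they lie in different parts of $\cP_B$, and that $B$ \emph{splits} $D$ if $\cP_B$ has more than one part. For $a \in D$, let
\[
B^a = E - \cl((H-B)+a).
\]
This is a cocircuit of $M$. It is the union of $B$ and the parts of $\cP_B$ that do not contain $a$. The next three lemmas use this notation.

\begin{lemma}\label{double}
If $D$ is a largest cocircuit, then each part of $\cP_B$ has at least $|B|$ elements. In particular, if $B$ splits $D$, then $|D| \geq 2|B|$ and $|B^a| \geq 2|B|$ for all $a \in D$.
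\end{lemma}

\begin{proof}
For $P \in \cP_B$, the set $(H-B) \cup P$ is a hyperplane, and $H$ is a smallest hyperplane.
\end{proof}

\begin{lemma}\label{separate}
If $C$ is a circuit of $M$ with $C \cap D = \{a,a'\}$ and $|C \cap B|=1$, then $B$ separates $a$ and $a'$.
\end{lemma}

\begin{proof}
The circuit $C$ cannot meet the cocircuit $B^a$ in exactly one element, so $a' \in B^a$.
\end{proof}

Let $I$ be a basis of $M|H$. For $e \in I$, the \emph{fundamental cocircuit} of $e$ is the cocircuit $H - \cl(I-e)$ of $M|H$. For distinct $a,a' \in D$, the set $I+a+a'$ contains a unique circuit $C$, and $a,a' \in C$. By Lemma~\ref{separate}, the fundamental cocircuit of each element of $C \cap I$ separates $a$ and $a'$. So if $M$ is simple and triangle-free, then \emph{any two elements of $D$ are separated by at least two fundamental cocircuits}.

Now let $B_1$ and $B_2$ be cocircuits in different components of $M|H$, and let $F = H-(B_1 \cup B_2)$. Then $M/F$ is loopless of rank three, and $B_1$ and $B_2$ are points of it. Two elements of $D$ lie in the same part of $\cP_{B_1}$ exactly when they lie on a common line through $B_2$ in $M/F$, and likewise with the indices exchanged.

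\begin{lemma}\label{same}
Suppose that $D$ is a largest cocircuit, and that $B_1$ and $B_2$ are cocircuits in different components of $M|H$. If both have size $|D|/2$ and both split $D$, then $\cP_{B_1} = \cP_{B_2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{double}, each partition has two parts. Some pair of elements is separated by both $B_1$ and $B_2$. Indeed, take a pair separated by $B_1$; if $B_2$ does not separate it, then one of its members and an element from the other part of $\cP_{B_2}$ will do.

The line of $M/F$ through this pair avoids $B_1 \cup B_2$. Its complement in $M/F$ is a cocircuit of $M$, and $|B_1 \cup B_2| = |D|$, so this line is all of $D$. Both partitions therefore consist of the points of $M/F$ on this line.
\end{proof}

\section{Claws and large cocircuits}\label{s:bound}

In this section we prove Theorem~\ref{cocircuit} and the bound in Theorem~\ref{main}. A \emph{marked claw} of $M$ is a claw $S$ together with a cocircuit $D_s$ of $M$ for each $s \in S$, such that $D_s \cap S = \{s\}$. The \emph{level} of $s$ is $\floor{\log_2 |D_s|}$.

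\begin{lemma}\label{marked}
Every simple triangle-free matroid $M$ has a marked claw $S$ and a set $T \subseteq S$ of even size such that the levels of the elements of $T$ sum to at least $2(r(M)-|S|)$.
\end{lemma}

\begin{proof}
We use induction on $r = r(M)$. If $r=0$, take $S=T=\varnothing$. Otherwise let $D$ be a largest cocircuit, let $H = E-D$, and let $j = \floor{\log_2|D|}$. By induction, $M|H$ has a marked claw $S$, with cocircuits $B_s$ and levels $\ell(s)$, and a set $T \subseteq S$ of even size such that
\begin{equation}\label{ih}
\sum_{s \in T} \ell(s) \geq 2(r-|S|)-2.
\end{equation}
Levels are nonnegative, so we may enlarge $T$ and assume that $|S-T| \leq 1$.

Fix $a \in D$. Put $D_a = D$, and put $D_s = B_s^a$ for $s \in S$. The set $S+a$ is independent, and $D_s \cap (S+a) = \{s\}$ for all $s \in S+a$. So these cocircuits mark every claw of $M$ contained in $S+a$, including $S$ itself. Let $\ell'(s) = \floor{\log_2|D_s|}$. Then
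\[
\ell(s) \leq \ell'(s) \leq j = \ell'(a) \qquad \text{for all } s \in S.
\]

If $S+a$ is a claw, then $S+a$ and $T$ satisfy the lemma by \eqref{ih}. So we may assume that $P = \cl(S+a)-(S+a)$ is nonempty. Since $S$ is a flat, \eqref{exch} gives $P \subseteq D$. For $p \in P$, let $C_p$ be the unique circuit in $S+a+p$. It contains $a$ and $p$. As $M$ is simple and triangle-free, it also contains at least two elements of $S$. Let $U = \bigcup_{p \in P} (C_p \cap S)$.

\begin{claim}\label{jump}
$\ell'(s) \geq \ell(s)+1$ for all $s \in U$.
\end{claim}

\begin{subproof}
If $s \in C_p \cap S$, then $C_p \cap B_s = \{s\}$. So $B_s$ splits $D$ by Lemma~\ref{separate}, and $|D_s| \geq 2|B_s|$ by Lemma~\ref{double}.
\end{subproof}

If $|U \cap T| \geq 2$, then $S$ and $T$ satisfy the lemma by \eqref{ih} and \ref{jump}. Otherwise $S-T$ consists of one element $z$, and $U = \{z,u\}$ for some $u \in T$. Every circuit $C_p$ then contains $z$, so $S' = T+a$ spans no element of $P+z$. Hence $S'$ is a claw with $|S'|=|S|$. By \eqref{ih} and \ref{jump},
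\[
\sum_{s \in T} \ell'(s) \geq 2(r-|S'|)-1.
\]
If $\ell'(s)=j$ for all $s \in T$, then the left side is $j|T|$, which is even. It is therefore at least $2(r-|S'|)$, and $S'$ and $T$ satisfy the lemma. If instead $\ell'(s)<j$ for some $s \in T$, then $S'$ and $(T-s)+a$ satisfy the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cocircuit}]
Take $S$ and $T$ as in Lemma~\ref{marked}. We have $|S| \leq k$, and $|T| \leq 2t$ because $|T|$ is even. The levels in $T$ sum to at least $2(r-k)>0$, so one of them is at least $\ceil{(r-k)/t}$.
\end{proof}

Call a simple, triangle-free, $I_{k+1}$-free matroid of rank $r \geq k$ \emph{$k$-extremal} if it has exactly $f(r,k)$ elements.

\begin{lemma}\label{bound}
Let $r \geq k \geq 2$ and $t = \floor{k/2}$, and let $M$ be a simple, triangle-free, $I_{k+1}$-free matroid of rank $r$. Then $|M| \geq f(r,k)$. If equality holds and $r>k$, then every largest cocircuit $D$ has exactly $2^{\ceil{(r-k)/t}}$ elements, and $M \del D$ is $k$-extremal.
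\end{lemma}

\begin{proof}
For $r=k$, the bound says that $|M| \geq r$. For $r>k$, let $D$ be a largest cocircuit. By induction, Theorem~\ref{cocircuit} and \eqref{rec},
\[
|M| = |M \del D| + |D| \geq f(r-1,k) + 2^{\ceil{(r-k)/t}} = f(r,k).
\]
If $|M|=f(r,k)$, then both estimates are tight.
\end{proof}

This proves Conjecture~\ref{conj}. The tight examples of low rank also follow at once; compare \cite[Lemma 3.2]{nnorin}.

\begin{lemma}\label{low}
Let $k \geq 2$, $t = \floor{k/2}$ and $k \leq r \leq k+t$. A matroid of rank $r$ is $k$-extremal if and only if it is a direct sum of $r-k$ circuits of size at least four and some number of coloops. For $r=k+t$, these are the matroids in Theorem~\ref{main}(i).
\end{lemma}

\begin{proof}
Here $f(r,k)=2r-k$. If $M$ is $k$-extremal, then its cocircuits have size at most two, by Lemma~\ref{bound} when $r>k$ and because $M$ is free when $r=k$. So each component of $M^*$ has rank at most one, and each component of $M$ is a coloop or a circuit. The number of circuits is $|M|-r = r-k$. Conversely, such a direct sum has $2r-k$ elements, and its largest claws omit two elements from each circuit, so have size $k$.

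If $r=k+t$, then there are $t$ circuits and $4t+(k-2t)$ elements. So all the circuits are copies of $G_3$, except that for odd $k$ there is either one coloop or one five-element circuit, which is $G_3^+$.
\end{proof}

\section{The extremal $I_4$-free matroids}\label{s:i4}

The classification of tight examples will reduce to the cases $k=2$ and $k=3$. Lemma~\ref{base}(b) covers the first, and this section deals with the second.

\begin{lemma}\label{three}
Every $3$-extremal matroid $N$ of rank $r \geq 4$ is isomorphic to $G_{r-1} \oplus U_{1,1}$ or $G_{r-1}^+$.
\end{lemma}

\begin{proof}
Let $N$ be a counterexample of least rank. By Lemma~\ref{low}, its rank is $j+3$ for some $j \geq 2$. Put $c = 2^j$, so that $|N| = 2c+1$. By Lemma~\ref{bound}, the smallest hyperplanes of $N$ have $c+1$ elements; we call these hyperplanes \emph{small}. Each small hyperplane is $3$-extremal, so is isomorphic to $G_{j+1} \oplus U_{1,1}$ or $G_{j+1}^+$.

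\begin{claim}\label{cosimple}
Every cocircuit of $N$ has at least three elements.
\end{claim}

\begin{subproof}
Suppose that $x$ lies in a cocircuit of size at most two. The matroid $N/x$ is simple and $I_3$-free, with rank $j+2$ and $2^{j+1}$ elements. If it is triangle-free, then it is $G_{j+2}$ by Lemma~\ref{base}(b), and $N$ is not a counterexample. So $x$ lies in a four-element circuit $\{x,y,u,u'\}$, where $\{x,y\}$ is a cocircuit.

Let $K = E-\{x,y\}$, and let $S \subseteq K$ be a $3$-claw. By \eqref{exch} we have $\cl(S+x) \cap K = S$. Since $S+x$ is not a claw, it spans $y$. It follows that $u \in S$ if and only if $u' \in S$. In particular, $u'$ is not a coloop of $N|K$, since otherwise $u'$ and any two elements of $K-\{u,u'\}$ would form a claw.

Let $Q = (N|K)/u$. This is a simple matroid of rank $j+1$ with $2c-2$ elements, and all its $2$-claws contain $u'$. Since $u'$ is not a coloop of $Q$, some hyperplane $Y$ of $Q$ avoids both $u'$ and another element $v$. Then $Y$ contains no $2$-claw, so $|Y| \geq c-1$ by Lemma~\ref{base}(a). The lines joining $v$ to the elements of $Y$ are distinct, and each has at least three elements. Hence $|Q| \geq 2|Y|+1 \geq 2c-1$, a contradiction.
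\end{subproof}

\begin{claim}\label{nocoloop}
Every small hyperplane is isomorphic to $G_{j+1}^+$, and so has no coloop.
\end{claim}

\begin{subproof}
Suppose that $H = G+x$ is a small hyperplane, where $G \cong G_{j+1}$ and $x$ is a coloop of $N|H$. Let $D = E-H$, so $|D|=c$. Any two elements of $D$ are separated by some cocircuit $B \subseteq G$ of $N|H$. For each such $B$ we have $|B|=c/2$, so by Lemma~\ref{double} the partition $\cP_B$ consists of two \emph{halves} $D'$ and $D''$, each of size $c/2$.

We first show that one of the halves lies within a part of $\cP_{\{x\}}$. It suffices to show that one of them is a point of the rank-$3$ matroid $N/(G-B)$. In this matroid, $D'+x$ and $D''+x$ are lines. Suppose that $D'$ contains distinct points $u_1,u_2$ and that $D''$ contains distinct points $v_1,v_2$. Each of these four points is on just one line through the point $B$. So, after possibly exchanging $v_1$ and $v_2$, neither the line through $u_1,v_1$ nor the line through $u_2,v_2$ contains $B$. These two lines are then the disjoint subsets $u_1 \cup v_1$ and $u_2 \cup v_2$ of $D$. One of them has at most $c/2$ elements, and together with $G-B$ it gives a hyperplane of $N$ with at most $c$ elements, a contradiction.

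Let $D_1$ be a largest part of $\cP_{\{x\}}$. By the above, $|D_1| \geq c/2 \geq 2$. Choose $B \subseteq G$ separating two elements of $D_1$. Both halves meet $D_1$, so one of them is contained in $D_1$, and thus $|D_1|>c/2$. If $D-D_1$ had two elements, then a cocircuit $B \subseteq G$ separating them would have neither half within $D_1$, and the other parts of $\cP_{\{x\}}$ are too small to contain a half. So $|D-D_1| \leq 1$. The complement of the hyperplane $G \cup D_1$ now contradicts \ref{cosimple}.
\end{subproof}

\begin{claim}\label{jthree}
$j \geq 3$.
\end{claim}

\begin{subproof}
Suppose that $j=2$. We work in $N^*$, which has rank four and nine elements, and is simple by \ref{cosimple}. Its circuits have at most four elements, and its four-element circuits are flats by \ref{nocoloop}. Since the circuits of $N$ have at least four elements, the planes of $N^*$ have at most five elements, and so its lines have at most four.

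A basis of $N^*$ has five fundamental circuits. If all had size four, then two of them would contain the same three basis elements and would not be flats. So $N^*$ has a line $\Lambda$ with at least three elements.

Let $u,v$ be distinct elements outside $\Lambda$. If $\Lambda \cup \{u,v\}$ had rank three, then $u$, $v$ and two elements of $\Lambda-\cl_{N^*}(\{u,v\})$ would form a four-element circuit that is not a flat. So $\Lambda \cup \{u,v\}$ has rank four.

At least five elements lie outside $\Lambda$, so three of them, say $u,v,w$, are independent. Their plane contains at most one element of $\Lambda$. Two other elements of $\Lambda$ form a five-element circuit with $u,v,w$, a contradiction.
\end{subproof}

Let $H_1$ be a small hyperplane, let $Z$ be its series pair, and let $D = E-H_1$. By \ref{cosimple}, $Z$ is not a cocircuit of $N$, so it separates some $a,a' \in D$. Let $I$ be a basis of $H_1$ containing $Z$. The circuit in $I+a+a'$ must then contain an element $y_1$ of $Z$. Write $Z = \{z,y_1\}$. The fundamental cocircuit $X_1$ of $y_1$ in $N|H_1$ avoids $z$ and has size $c/2$. By Lemmas~\ref{separate} and~\ref{double}, it splits $D$ into two parts $X_2$ and $X_3$ of size $c/2$.

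We have $H_1-X_1 = F+z$, where $F \cong G_j$ and $z$ is a coloop of $F+z$. For $i=1,2,3$, the set $H_i = (F+z) \cup X_i$ is a small hyperplane. By \ref{nocoloop}, \ref{jthree} and Lemma~\ref{plus}(c), its series pair is $\{z,y_i\}$ for some $y_i \in X_i$. Put $P_i = X_i-y_i$, so that $|P_i| = c/2-1$.

The rank-$3$ matroid $N/F$ has exactly seven points, namely $\{z\}$ and the sets $\{y_i\}$ and $P_i$. The lines through $z$ are the sets $X_i+z$, and every other line contains at most one point from each $X_i$. Every line of $N/F$ has at least $c/2+1 \geq 5$ elements. So the line through $y_2$ and $y_3$ is $P_1 \cup \{y_2,y_3\}$, and
\[
H' = F \cup P_1 \cup \{y_2,y_3\}
\]
is a small hyperplane. As $F \cup P_1$ is a flat, $\{y_2,y_3\}$ is a cocircuit of $N|H'$. By Lemma~\ref{plus}(a), it is the series pair of $H'$.

View $F$ as an affine space over $\bF_2$. Its two-element subsets fall into $c/2-1$ \emph{directions}, where distinct pairs have the same direction if their union is a circuit. Each direction is a partition of $F$ into pairs. By the description of $H_i \cong G_{j+1}^+$, for each $p \in P_i$ the pairs $\{s,s'\} \subseteq F$ for which $\{s,s',p\}$ is a claw form one direction, and this gives a bijection from $P_i$ to the set of directions.

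Fix $p_1 \in P_1$, let $p_2^* \in P_2$ have the same direction as $p_1$, and choose $p_2 \in P_2-p_2^*$. For $s \in F$, let $\{s,s'\}$ be the pair containing $s$ in the direction of $p_1$.

\begin{claim}\label{third}
For each $s \in F$, the set $\{z,s,p_1,p_2\}$ spans an element of $P_3$.
\end{claim}

\begin{subproof}
This set is independent. By \eqref{exch} and Lemma~\ref{plus}(b), its closure meets $H_1$ in $\{z,s,p_1\}$ and $H_2$ in $\{z,s,p_2\}$. It is not a claw, so it spans an element of $X_3$.

Suppose that it spans $y_3$. Since $\{s,s',p_1\}$ is a claw contained in $H'$, the set $\{s,s',p_1,y_2,y_3\}$ is a circuit by Lemma~\ref{plus}(b). Hence
\[
y_2 \in \cl(\{z,s,s',p_1,p_2\}) \cap H_2 = \cl(\{z,s,s',p_2\}).
\]
By Lemma~\ref{plus}(b) applied to $H_2$, the set $\{s,s',p_2\}$ is a claw. This contradicts $p_2 \neq p_2^*$.
\end{subproof}

Since $|F|>|P_3|$, two distinct elements $s_1,s_2 \in F$ give the same element $p_3 \in P_3$ in \ref{third}. The set $\{z,s_1,s_2,p_1,p_2\}$ is independent, so $p_3 \in \cl(\{z,p_1,p_2\})$. As $N$ is simple and triangle-free, $\{z,p_1,p_2,p_3\}$ is a circuit.

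The line of $N/F$ through $P_1$ and $P_2$ avoids $z$, so it also avoids $P_3$. It avoids $y_3$ too, since the line through $P_1$ and $y_3$ is $P_1 \cup \{y_2,y_3\}$. Thus $F \cup P_1 \cup P_2$ is a flat of $N$. For any $s \in F$, the closure of the independent set $\{s,s',p_1,p_2^*\}$ therefore lies in $H_1 \cup H_2$. By \eqref{exch}, it meets $H_1$ and $H_2$ in the claws $\{s,s',p_1\}$ and $\{s,s',p_2^*\}$. So $\{s,s',p_1,p_2^*\}$ is a $4$-claw, a contradiction.
\end{proof}

\section{Main Theorem}\label{s:main}

It remains to show that, in a tight example, a largest cocircuit is attached to only one of the geometries in its complement.

\begin{proof}[Proof of Theorem~\ref{main}]
The bound is Lemma~\ref{bound}, and Lemma~\ref{low} settles the case of equality for $r \leq k+t$. The matroids in (i) are $k$-extremal by Lemma~\ref{plus}(a) and the additivity of $\alpha$. We prove by induction on $r$ that there are no others.

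Let $M$ be $k$-extremal of rank $r>k+t$. Put $j = \ceil{(r-k)/t} \geq 2$ and $c=2^j$. Let $D$ be a largest cocircuit and let $H=E-D$. By Lemma~\ref{bound}, $|D|=c$ and $M|H$ is $k$-extremal.

By induction, $M|H$ consists of components $N_1,\dots,N_t$ and at most one coloop, where each $N_i$ is $G_m$ or $G_m^+$ for some $m \in \{j+1,j+2\}$. If $k$ is even, there is no coloop and no component $G_m^+$. If $k$ is odd, there is either a coloop or a single component $G_m^+$, but not both. In every case $\alpha(M|H)=k$.

Choose a basis $I$ of $M|H$ that contains the series pair of the component $G_m^+$, if there is one. For $e \in I$, let $B_e$ be the fundamental cocircuit of $e$ in $M|H$. No $B_e$ is that series pair. So if $e \in E(N_i)$, then $|B_e|=2^{m-2} \in \{c/2,c\}$. If moreover $B_e$ splits $D$, then Lemma~\ref{double} shows that $m=j+1$ and that $\cP_{B_e}$ has two parts of size $c/2$. Call $N_i$ \emph{active} if $B_e$ splits $D$ for some $e \in I \cap E(N_i)$.

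Any two elements of $D$ are separated by at least two of the cocircuits $B_e$, and hence by one in an active component. In particular, some component is active. Suppose that at least two are. By Lemma~\ref{same}, all the cocircuits $B_e$ in active components that split $D$ give the same partition. None of them separates two elements in the same part, and each part has $c/2 \geq 2$ elements, a contradiction. So exactly one component is active, say $N_1$.

Fix $a \in D$, and consider the fundamental circuits of $M$ with respect to the basis $I+a$. That of an element of $H-I$ lies within a component of $M|H$. That of an element of $D-a$ avoids $N_2,\dots,N_t$, by Lemma~\ref{separate}. So, for $i \geq 2$, each fundamental circuit is contained in $E(N_i)$ or disjoint from it. Hence
\[
M = N \oplus N_2 \oplus \dots \oplus N_t,
\]
where $D \subseteq E(N)$ and $N \del D$ is one of $G_{j+1}$, $G_{j+1} \oplus U_{1,1}$ and $G_{j+1}^+$. Since $\alpha(M) \leq k = \alpha(M|H)$, we have $\alpha(N) \leq \alpha(N \del D)$.

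If $N \del D \cong G_{j+1}$, then $N$ is $I_3$-free with rank $j+2$ and $2^{j+1}$ elements, so $N \cong G_{j+2}$ by Lemma~\ref{base}(b). Otherwise $N$ is $I_4$-free with rank $j+3$ and $2^{j+1}+1$ elements, so $N$ is $G_{j+2} \oplus U_{1,1}$ or $G_{j+2}^+$ by Lemma~\ref{three}. In either case $M$ is a direct sum of $t$ binary affine geometries with ranks in $\{j+1,j+2\}$, modified when $k$ is odd by one coloop or one series extension. Thus $M$ is one of the matroids in (i).
\end{proof}

\end{document}
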